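\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,mathpazo,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true,allcolors=magenta]{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}
\crefname{algocf}{Algorithm}{Algorithms}
\Crefname{algocf}{Algorithm}{Algorithms}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\lowerstar}{\mathop{\underline{\partial}}}

\title{Constrained Fair Division Under Boolean Valuations:\\Beyond Two Agents}
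\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of indivisible items under feasibility constraints when each agent values every bundle at zero or one. The valuations may differ across agents and need not be monotone or normalized. Shah and Verma analyzed envy-freeness up to one item (EF1) for two such agents under a matroid constraint, and asked what happens with more agents. We prove that a condition on \emph{pairs} of bundles guarantees a complete feasible EF1 allocation for \emph{every} number of agents. The condition holds for balancedness, for lower and upper category quotas, and for strongly base-orderable, split, and regular matroids. It holds for all matroids if Gabow's exchange conjecture is true. In particular, on the Boolean domain, the recent existence theorem for balanced allocations no longer needs a prime-power number of agents. For monotone Boolean valuations, the same algorithm gives a lottery over at most \(n\) feasible EF1 allocations that is envy-free ex ante. Strategyproofness cannot be added: under a partition matroid on four items, no deterministic strategyproof mechanism guarantees EF1 to two normalized Boolean agents.
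\end{abstract}

\section{Introduction}

Many allocation problems restrict the bundles that an agent may receive. Workers must get equally many shifts, students face limits on the courses taken from each department, and the links leased to a network operator may have to form a forest. Such restrictions interfere with the usual ways of reaching envy-freeness up to one item (EF1). An algorithm can no longer hand the next item to an unenvied agent, or hand all remaining items to the last agent, since the recipient may have no room for them.

Little is known about this problem once the agents have different nonadditive valuations. For the simplest constraint, that bundle sizes differ by at most one, the strongest result is due to Cookson, de Raaij, Dupr\'e la Tour, and Shah~\cite{balanced}. Their proof is topological and requires the number of agents to be a prime power. For richer constraints, Shah and Verma~\cite{shahverma} studied \emph{Boolean valuations}, that is, arbitrary functions \(v_i:2^M\to\{0,1\}\). These describe an agent who has a list of acceptable bundles, with no restriction on how items complement or substitute for one another. Shah and Verma characterized the matroids under which two Boolean agents are guaranteed an EF1 allocation, and they left the case of more agents open.

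The goal of this paper is to handle any number of Boolean agents. The property that makes this possible involves only two bundles at a time. We call a constraint \emph{reversible} if any two disjoint feasible bundles can be turned into each other by moving one item, or swapping two items, at each step, with both bundles remaining feasible. For two agents, such a sequence is the discrete counterpart of a moving knife. With more agents, repairing one pair can create envy elsewhere. We show that Hall's condition tells us which pair to repair, and that the repairs then terminate.

\subsection*{Our contributions}

\textbf{EF1 for any number of agents} (\Cref{sec:existence}). Under every reversible constraint that admits a complete feasible allocation, every Boolean profile admits one that is EF1 (\Cref{thm:main}). The proof is an algorithm that starts from any feasible partition and redivides at most \(\binom n2\) pairs of bundles. Its output has additional structure: some agents hold bundles that protect them from any EF1 violation, and the others may permute their bundles arbitrarily.

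\medskip\noindent\textbf{Quotas and matroids} (\Cref{sec:constraints}). Lower and upper category quotas are reversible. Hence balanced EF1 allocations exist for every number of Boolean agents and can be computed in polynomial time (\Cref{cor:quotas}). This answers the main open question of Cookson et al.~\cite{balanced} on the Boolean domain. We also obtain EF1 under strongly base-orderable, split, and regular matroids (\Cref{cor:matroids}), which include all laminar, transversal, paving, and graphic matroids. For a minor-closed class of matroids, reversal of basis pairs is \emph{equivalent} to the statement that every partition into bases can be made EF1 by symmetric exchanges (\Cref{thm:equivalence}).

\medskip\noindent\textbf{Best-of-both-worlds guarantees} (\Cref{sec:bobw}). For monotone Boolean valuations, every reversible constraint admits an ex-ante envy-free lottery over at most \(n\) complete feasible EF1 allocations (\Cref{thm:bobw}). All these allocations use the same partition of the items.

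\medskip\noindent\textbf{Incentives} (\Cref{sec:incentives}). Without constraints, normalized Boolean agents admit a weakly group-strategyproof mechanism that is EF1 and Pareto optimal~\cite{shahverma}. We show that a partition matroid on four items already makes strategyproofness incompatible with EF1, even with no efficiency requirement (\Cref{thm:sp}).

\medskip
These results are specific to two-level preferences. We do not settle the balanced problem for arbitrary valuations, nor unconstrained EF1 for general nonmonotone valuations. For matroids outside the classes listed above, our existence result is conditional on the reversal property.

\section{Related work}

\paragraph{Boolean valuations.} Without constraints, EF1 exists for normalized Boolean valuations~\cite{berczi2024}, for negative-Boolean valuations~\cite{bhaskar2025}, and for profiles that mix the two~\cite{shahverma}. Shah and Verma~\cite{shahverma} show that a matroid guarantees EF1 to two Boolean agents exactly when its exchange graph has a component that is closed under complementation. They deduce existence for two agents under partition matroids, and under strongly base-orderable, split, and regular matroids whose ground set is the disjoint union of two bases.

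\paragraph{Constraints.} The study of EF1 under matroid constraints began with Biswas and Barman~\cite{biswas2018}. \Cref{tab:known} lists the results closest to ours. There, EF[1,1] allows the deletion of one item from each of the two compared bundles; for Boolean valuations it coincides with EF1. Further results for additive valuations appear in~\cite{dror2023}, and balanced EF[1,1] for three agents was first proved by Dupr\'e la Tour~\cite{dupre2026}. Our comparison with Cookson et al.~\cite{balanced} is with their paper; we have not consulted the separate addendum that it mentions.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lllll@{}}
\toprule
Valuations & Constraint & Agents & Guarantee & Source\\
\midrule
Additive & Partition matroid & Any number & EF1 & \cite{biswas2018}\\
Additive & Laminar matroid & Three & EF1 & \cite{cooksonshah}\\
Identical additive & Any matroid & Any number & EF1 & \cite{blrt}\\
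Monotone & Balanced & Two & EF1 & \cite{ksv2020}\\
Identical arbitrary & Balanced & Any number & EF[1,1] & \cite{balanced}\\
Arbitrary & Balanced & Prime power & EF[1,1] & \cite{balanced}\\
Boolean & Matroids as described above & Two & EF1 & \cite{shahverma}\\
Boolean & Any reversible constraint & Any number & EF1 & \Cref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Existence of complete fair allocations under constraints.}
\label{tab:known}
\end{table}

\paragraph{Techniques.} Our algorithm has two ingredients, each of which is known separately. Walking from a pair of bundles to the reversed pair is the standard argument for two agents~\cite{ksv2020,berczi2024,shahverma}. Using a violation of Hall's condition to serve some agents without creating envy among the rest goes back to Kuhn's lone-divider method~\cite{kuhn1967}. It was developed as envy-free matching by Aigner-Horev and Segal-Halevi~\cite{aigner2022}, and it also drives the peel-and-match algorithm of Shah and Verma~\cite{shahverma}. Our contribution is to combine the two so that feasibility is maintained throughout.

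\section{Preliminaries}

There are \(n\) agents, forming the set \(N\), and \(m\) items, forming the set \(M\). Agent \(i\) has a valuation \(v_i:2^M\to\{0,1\}\). It is \emph{normalized} if \(v_i(\varnothing)=0\), and \emph{monotone} if \(v_i(S)\le v_i(T)\) whenever \(S\subseteq T\). We assume neither property unless we say so. Algorithms access the valuations through value queries.

A \emph{constraint} is a family \(\cF\subseteq2^M\) of feasible bundles, the same for all agents. It need not be closed under taking subsets. A \emph{feasible partition} is a list of \(n\) pairwise disjoint members of \(\cF\) whose union is \(M\); the empty bundle may occur more than once. Assigning these bundles bijectively to the agents gives a \emph{complete feasible allocation} \(A=(A_i)_{i\in N}\). We always assume that a feasible partition exists.

\subsection{EF1 for Boolean valuations}

\begin{definition}[EF1]
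An allocation \(A\) is \emph{EF1} if for all \(i,j\in N\) there is a set \(S\subseteq A_i\cup A_j\) with \(|S|\le1\) and \(v_i(A_i\setminus S)\ge v_i(A_j\setminus S)\).
\end{definition}

We use the terminology of Shah and Verma~\cite{shahverma}. The \emph{lower star} of a bundle \(S\) is
\[
\lowerstar S=\{T\subseteq S:|S\setminus T|\le1\}.
\]
The bundle \(S\) is \emph{unsafe} for agent \(i\) if \(v_i\) is zero on all of \(\lowerstar S\), and \emph{robust} for \(i\) if \(v_i\) is one on all of \(\lowerstar S\). No bundle is both.

\begin{proposition}[\cite{shahverma}]
\label{prop:violation}
An ordered pair \(i,j\) violates EF1 in \(A\) exactly when \(A_i\) is unsafe for \(i\) and \(A_j\) is robust for \(i\).
\end{proposition}
\begin{proof}
A violation requires \(v_i(A_i)=0\) and \(v_i(A_j)=1\), and that no deletion of one item changes either value. Conversely, these conditions make every allowed comparison fail.
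\end{proof}

The same two conditions also defeat the deletion of one item from each bundle. This is why EF1 and EF[1,1] agree on the Boolean domain.

\subsection{Reversible constraints}

Two bundles \(S,T\) are \emph{close} if \(|S\setminus T|\le1\) and \(|T\setminus S|\le1\). Equivalently, \(\lowerstar S\cap\lowerstar T\ne\varnothing\). Therefore
\begin{equation}
\label{eq:close}
\text{a bundle that is close to an unsafe bundle for \(i\) is not robust for \(i\).}
\end{equation}

\begin{definition}[Reversibility]
Let \(X,Y\in\cF\) be disjoint. A \emph{reversal sequence from \(X\) to \(Y\)} is a sequence \(X=Z_0,Z_1,\ldots,Z_\ell=Y\) of subsets of \(X\cup Y\) such that consecutive terms are close and, for every \(t\), both \(Z_t\) and \((X\cup Y)\setminus Z_t\) belong to \(\cF\). The constraint \(\cF\) is \emph{reversible} if such a sequence exists for all disjoint \(X,Y\in\cF\).
\end{definition}

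\section{EF1 for Any Number of Agents}
\label{sec:existence}

We construct an allocation with the following structure, which we will use again in \Cref{sec:bobw}.

\begin{definition}[Settled allocations]
\label{def:settled}
An allocation \(A\) is \emph{settled} with \emph{residual set} \(R\subseteq N\) if
\begin{enumerate}[label=(\alph*),nosep]
\item for every \(i\notin R\), the bundle \(A_i\) is not unsafe for \(i\);
\item for every \(i\in R\) and \(j\notin R\), the bundle \(A_j\) is unsafe for \(i\);
\item for all \(i,j\in R\), the bundle \(A_j\) is not robust for \(i\).
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:settled}
If \(A\) is settled with residual set \(R\), then every allocation obtained from \(A\) by permuting the bundles of the agents in \(R\) is EF1.
\end{lemma}
\begin{proof}
An agent outside \(R\) keeps her bundle, which is not unsafe for her by (a). For an agent in \(R\), no bundle is robust, by (b) and (c). Now apply \Cref{prop:violation}.
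\end{proof}

\begin{theorem}[EF1 under reversible constraints]
\label{thm:main}
Let \(\cF\) be reversible. For every number of agents and every Boolean profile, there is a complete feasible allocation that is settled, and hence EF1. It can be computed from any feasible partition using at most \(\binom n2\) reversal sequences, in time polynomial in \(n\), \(m\), and the lengths of these sequences.
\end{theorem}

\Cref{alg:main} maintains a set \(R\) of unserved agents and a list \(\cB\) of equally many unassigned bundles. Let \(G(R,\cB)\) be the bipartite graph that joins \(i\in R\) to \(B\in\cB\) when \(B\) is \emph{not} unsafe for \(i\). If this graph has no perfect matching, then either some agents can be served with bundles that are unsafe for all the others, or some bundle is unsafe for every unserved agent. In the second case we start a walk from that bundle. Starting there is what allows a single stopping point to work for all the agents at once.

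\begin{algorithm}[t]
\caption{\textsc{MatchAndWalk}}
\label{alg:main}
\KwIn{A Boolean profile, a reversible constraint, and a feasible partition.}
\KwOut{A settled complete feasible allocation and its residual set.}
\(R\leftarrow N\); \(\cB\leftarrow\) the bundles of the given partition\;
\While{some bundle \(X\in\cB\) is robust for some agent in \(R\)}{
  Compute a maximum matching \(\mu\) of \(G(R,\cB)\)\;
  \eIf{\(\mu\) is perfect}{
    \(Q\leftarrow R\)\;
  }{
    Choose a bundle \(Y\in\cB\) that \(\mu\) leaves unmatched\;
    \(Q\leftarrow\) the set of agents reachable from \(Y\) by \(\mu\)-alternating paths\;
  }
  \eIf{\(Q\ne\varnothing\)}{
    \textbf{Matching step:} give \(\mu(i)\) to each \(i\in Q\), and delete these agents from \(R\) and their bundles from \(\cB\)\;
  }{
    \textbf{Walking step:} take a reversal sequence from \(Y\) to \(X\), and let \(Z\) be its first term that is not unsafe for at least one agent in \(R\)\;
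    Replace \(X\) and \(Y\) in \(\cB\) by \(Z\) and \((X\cup Y)\setminus Z\)\;
  }
}
Assign the bundles in \(\cB\) to the agents in \(R\) by an arbitrary bijection\;
\Return{the allocation and \(R\)}
\end{algorithm}

\begin{lemma}[Matching steps]
\label{lem:matching}
In a matching step, every agent \(i\in Q\) is matched, and the bundle \(\mu(i)\) is not unsafe for \(i\) but is unsafe for every agent in \(R\setminus Q\).
\end{lemma}
\begin{proof}
This is immediate if \(\mu\) is perfect, since then \(Q=R\). Otherwise, let \(i\in Q\), and take an alternating path from \(Y\) to \(i\). Its first and last edges lie outside \(\mu\). If \(i\) were unmatched, this path would be augmenting, which is impossible because \(\mu\) is maximum. So \(\mu(i)\) exists, and it is not unsafe for \(i\) by the definition of the graph.

Extend the path by the edge from \(i\) to \(\mu(i)\). Every neighbor of \(\mu(i)\) either lies on this path already or extends it by an edge outside \(\mu\). In both cases that neighbor belongs to \(Q\). Thus no agent in \(R\setminus Q\) is adjacent to \(\mu(i)\), which means that \(\mu(i)\) is unsafe for each of them.
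\end{proof}

Call a bundle \emph{critical} for \(R\) if it is robust for no agent in \(R\), and there is an agent in \(R\) for whom it is not unsafe.

\begin{lemma}[Walking steps]
\label{lem:walking}
A walking step is well defined. It replaces two bundles that are not critical for \(R\) by two disjoint feasible bundles with the same union, at least one of which is critical for \(R\).
\end{lemma}
\begin{proof}
Inside the loop \(R\) is nonempty. Hence \(Q=\varnothing\) implies that \(\mu\) is not perfect and that \(Y\) has no neighbor. So \(Y\) is unsafe for every agent in \(R\), whereas \(X\) is robust for some agent \(i\in R\). In particular, \(X\) and \(Y\) are different bundles of \(\cB\), and neither is critical.

The two bundles are disjoint and feasible, so a reversal sequence \(Y=Z_0,\ldots,Z_\ell=X\) exists. Its last term is not unsafe for \(i\). The term \(Z=Z_t\) chosen by the algorithm therefore exists, and \(t\ge1\). By the choice of \(t\), the bundle \(Z_{t-1}\) is unsafe for \emph{every} agent in \(R\). By \eqref{eq:close}, \(Z\) is robust for none of them. Since \(Z\) is not unsafe for at least one of them, it is critical. Finally, \(Z\) and \((X\cup Y)\setminus Z\) are feasible by the definition of a reversal sequence.
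\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
\emph{Correctness.} By \Cref{lem:matching,lem:walking}, we always have \(|R|=|\cB|\), and the assigned bundles together with \(\cB\) form a feasible partition. An assigned bundle is never changed, and \(R\) only shrinks. Hence \Cref{lem:matching} gives conditions (a) and (b) of \Cref{def:settled} for the final set \(R\). Condition (c) is the exit condition of the loop. The output is therefore settled, and it is EF1 by \Cref{lem:settled}.

\emph{Termination.} Every matching step decreases \(|R|\), so there are at most \(n\) such steps. Consider a run of consecutive walking steps, during which \(R\) is fixed. By \Cref{lem:walking}, each step requires two noncritical bundles in \(\cB\) and decreases the number of noncritical bundles. The run thus has at most \(|R|-1\) steps. Different runs have different values of \(|R|\), so the total number of walking steps is at most \(\sum_{s=1}^n(s-1)=\binom n2\).

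\emph{Running time.} With at most \(m+1\) queries we can decide whether a bundle is unsafe or robust for a given agent. An iteration makes this test for each unserved agent on each bundle of \(\cB\) and on the terms of at most one reversal sequence. It also computes one maximum matching and one reachable set.
\end{proof}

\begin{remark}
\label{rem:three}
\Cref{thm:main} is false for three levels, as a standard example shows (see, e.g.,~\cite{balanced}). Two agents share an additive valuation on two items of values \(1\) and \(-1\), and each must receive one item. This constraint is reversible, but the agent who receives the chore envies the other after any single deletion.
\end{remark}

\section{Quotas and Matroid Constraints}
\label{sec:constraints}

We now identify constraints to which \Cref{thm:main} applies.

\subsection{Balancedness and category quotas}

A \emph{quota constraint} is given by a partition of \(M\) into categories \(P_1,\ldots,P_k\) and integers \(\ell_q\le u_q\). A bundle \(S\) is feasible if \(\ell_q\le|S\cap P_q|\le u_q\) for every \(q\). Balancedness is the case of one category with bounds \(\lfloor m/n\rfloor\) and \(\lceil m/n\rceil\). The unconstrained problem is the case of one category with bounds \(0\) and \(m\).

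\begin{corollary}
\label{cor:quotas}
Under every quota constraint that has a feasible partition, any number of Boolean agents admit a complete feasible EF1 allocation, and one can be computed in polynomial time. In particular, a balanced EF1 allocation always exists.
\end{corollary}
\begin{proof}
Let \(X\) and \(Y\) be disjoint and feasible, and process the categories one after another. In \(P_q\), pair as many items of \(X\cap P_q\) as possible with items of \(Y\cap P_q\), and swap these pairs one at a time. The unpaired items all come from the same side; move them to the other side one at a time. Throughout, each side's count in \(P_q\) lies between \(|X\cap P_q|\) and \(|Y\cap P_q|\), so both sides remain feasible. This gives a reversal sequence with at most \(m\) steps.

If a feasible partition exists, then \(n\ell_q\le|P_q|\le nu_q\) for every \(q\), so dividing each category as evenly as possible produces one. Now apply \Cref{thm:main}.
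\end{proof}

\subsection{Matroids with the reversal property}

Let \(\cK=(M,\cI)\) be a matroid, and take \(\cF=\cI\). We refer to Schrijver~\cite{schrijver} for standard notions. A \emph{symmetric exchange} replaces two disjoint bases \(B,B'\) by \(B-x+y\) and \(B'-y+x\), where \(x\in B\), \(y\in B'\), and both new sets are bases. We say that \(\cK\) has the \emph{reversal property} if, whenever its ground set is the disjoint union of two bases \(B\) and \(B'\), the ordered pair \((B,B')\) can be transformed into \((B',B)\) by symmetric exchanges.

The bundles in an allocation need not be bases. The next lemma handles this by passing to a minor.

\begin{lemma}
\label{lem:minors}
If every minor of \(\cK\) has the reversal property, then \(\cI\) is reversible.
\end{lemma}
\begin{proof}
Let \(X,Y\in\cI\) be disjoint, and put \(U=X\cup Y\). Choose \(C_Y\subseteq Y\) and \(C_X\subseteq X\) so that \(X\cup C_Y\) and \(Y\cup C_X\) are bases of the restriction \(\cK|U\). Both bases contain \(C=C_X\cup C_Y\). Hence \(X\setminus C\) and \(Y\setminus C\) are bases of the minor \((\cK|U)/C\), and they partition its ground set.

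By hypothesis, symmetric exchanges in this minor give pairs \((B_t,B'_t)\), for \(0\le t\le\ell\), leading from \((X\setminus C,Y\setminus C)\) to \((Y\setminus C,X\setminus C)\). The sets \(B_t\cup C\) and \(B'_t\cup C\) are independent in \(\cK\). Put \(Z_t=B_t\cup C_X\). Then \(Z_0=X\), consecutive terms are close, and both \(Z_t\) and \(U\setminus Z_t=B'_t\cup C_Y\) are independent.

The last of these terms is \((Y\setminus C)\cup C_X\). Continue by removing the items of \(C_X\) and then adding the items of \(C_Y\), one at a time, which ends at \(Y\). Each new term is contained in the independent set \((Y\setminus C)\cup C\). Its complement in \(U\) is contained in the independent set \((X\setminus C)\cup C\).
\end{proof}

Three minor-closed classes are known to have the reversal property.
\begin{itemize}
\item In a \emph{strongly base-orderable} matroid, two disjoint bases can be paired up so that exchanging any subset of the pairs yields two bases. Exchanging the pairs one by one reverses them. This class is minor-closed and contains all gammoids~\cite{schrijver}, and hence all laminar and transversal matroids.
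\item In a \emph{split} matroid, any two ordered pairs of disjoint bases with the same union are connected by symmetric exchanges~\cite{split}. This class is minor-closed and contains all paving matroids~\cite{joswig}.
\item The same connectivity statement holds for \emph{regular} matroids, and the exchanges can be found in polynomial time~\cite{regular}. This class is minor-closed and contains all graphic and cographic matroids.
\end{itemize}
Gabow~\cite{gabow} conjectured that in every matroid of rank \(r\), a pair of disjoint bases can be reversed by exactly \(r\) symmetric exchanges. This conjecture is open. Larson's recent counterexample~\cite{larson} refutes White's conjecture~\cite{white} that \emph{all} basis pairs with the same union are connected, which is more than we need.

\begin{corollary}
\label{cor:matroids}
Let \(\cK\) be strongly base-orderable, split, or regular, and suppose that \(M\) can be partitioned into \(n\) independent sets. Then every profile of \(n\) Boolean valuations admits a complete feasible EF1 allocation. For regular matroids, it can be computed in polynomial time. If Gabow's conjecture holds, then existence extends to every matroid.
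\end{corollary}
\begin{proof}
Combine \Cref{lem:minors} and \Cref{thm:main} with the facts above. An initial feasible partition is found in polynomial time by the matroid partition algorithm~\cite{schrijver}.
\end{proof}

\subsection{A characterization of fairness by exchanges}

When all bundles are bases, \Cref{alg:main} changes the partition only through symmetric exchanges. The reversal property is exactly what a guarantee of this kind requires.

\begin{theorem}
\label{thm:equivalence}
For a minor-closed class \(\cC\) of matroids, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every matroid in \(\cC\) has the reversal property.
\item For every \(n\), every profile of \(n\) Boolean valuations, and every partition of a matroid in \(\cC\) into \(n\) bases, some sequence of symmetric exchanges between its parts leads to a partition that has an EF1 assignment.
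\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i), and let \(\cF\) be the family of bases of a matroid \(\cK\in\cC\). Two disjoint bases \(X,Y\) of \(\cK\) are complementary bases of \(\cK|(X\cup Y)\), which belongs to \(\cC\). Thus \(\cF\) is reversible, through sequences whose steps are symmetric exchanges in \(\cK\). Running \Cref{alg:main} with these sequences proves (ii).

For the converse we adapt the two-agent construction of Shah and Verma~\cite{shahverma}. Suppose that \(B\) and \(M\setminus B\) are bases of a matroid in \(\cC\) and that this pair cannot be reversed. Let \(\cD\) be the set of all \(D\) such that \((D,M\setminus D)\) is reachable from \((B,M\setminus B)\) by symmetric exchanges.

If \(D\in\cD\), then \(M\setminus D\notin\cD\). Indeed, complementing a path from \(B\) to \(D\) gives a path from \(M\setminus B\) to \(M\setminus D\). Since exchanges can be undone, \(M\setminus D\in\cD\) would imply \(M\setminus B\in\cD\).

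Give two agents the valuation that equals one exactly on \(\bigcup_{D\in\cD}\lowerstar D\). Every \(D\in\cD\) is robust. If \(M\setminus D\) were not unsafe, it would be close to some \(D'\in\cD\). Both \(M\setminus D\) and \(D'\) are bases whose complements are bases, so they would be equal or differ by a symmetric exchange. This would put \(M\setminus D\) in \(\cD\). Hence every reachable partition consists of a robust bundle and an unsafe bundle. By \Cref{prop:violation}, neither assignment of it is EF1, so (ii) fails.
\end{proof}

\section{Best of Both Worlds Under Constraints}
\label{sec:bobw}

A lottery over allocations is \emph{ex-ante envy-free} if \(\mathbb E[v_i(A_i)]\ge\mathbb E[v_i(A_j)]\) for all agents \(i,j\). In the unconstrained setting, Shah and Verma~\cite{shahverma} combine this property with ex-post EF1 by randomizing over welfare-maximizing allocations. That approach is unavailable here, since they also show that a partition matroid can make EF1 and Pareto optimality incompatible. A settled allocation provides a different source of randomness.

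\begin{theorem}
\label{thm:bobw}
Let \(\cF\) be reversible, and let the valuations be Boolean and monotone. Then there is an ex-ante envy-free lottery over at most \(n\) complete feasible EF1 allocations, all of which use the same partition. It can be computed within the time bound of \Cref{thm:main}.
\end{theorem}
\begin{proof}
Let \(A\) be a settled complete feasible allocation with residual set \(R\). If \(R=\varnothing\), output \(A\). Otherwise, arrange the agents of \(R\) in a cycle and rotate their bundles by a uniformly random number of positions. Every outcome is complete and feasible, and it is EF1 by \Cref{lem:settled}.

An agent \(i\notin R\) always receives \(A_i\). This bundle is not unsafe for her, so one of its subsets has value one. By monotonicity \(v_i(A_i)=1\), and she envies nobody in any outcome.

Now let \(i\in R\). Every other agent in \(R\) receives a bundle with the same distribution as hers. Every agent outside \(R\) receives a bundle that \(i\) values at zero, by \Cref{def:settled}(b). Thus \(i\) has no envy in expectation.
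\end{proof}

In particular, \Cref{thm:bobw} applies to all the constraints of \Cref{cor:quotas,cor:matroids}.

\section{Constraints Rule Out Strategyproofness}
\label{sec:incentives}

A deterministic mechanism maps reported profiles to complete feasible allocations. It is \emph{strategyproof} if no agent can increase her true value by changing only her own report. It \emph{guarantees EF1} if its output is always EF1 for the reported profile.

\begin{theorem}
\label{thm:sp}
Consider two agents and four items, divided into two categories of two items each, where an agent may receive at most one item per category. No deterministic mechanism is strategyproof and guarantees EF1, even if all true and reported valuations are normalized Boolean valuations.
\end{theorem}
\begin{proof}
Let \(\Omega\) be the set of the four complete feasible allocations, which we call \emph{outcomes}. Different outcomes give an agent different two-item bundles. For \(z\in\Omega\), let \(\bar z\) be the outcome in which the two bundles are interchanged. An agent \emph{likes} an outcome if she values her bundle in it at one.

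\emph{Two kinds of reports.} For \(L\subseteq\Omega\), let \(u_i^L\) equal one exactly on the bundles that agent \(i\) receives in the outcomes of \(L\). If \(z\notin L\) and \(\bar z\in L\), define \(u_i^{L,z}\) from \(u_i^L\) by also giving value one to the two singleton subsets of the other agent's bundle in \(z\). Both valuations are normalized, and under both the agent likes exactly \(L\). Under \(u_i^{L,z}\), her bundle in \(z\) is unsafe and the other bundle is robust. Hence the report \(u_i^{L,z}\) excludes the outcome \(z\).

Suppose that a strategyproof mechanism guarantees EF1. For an agent \(i\) and an outcome \(z\), let \(O(i,z)\) be the set of outcomes that the \emph{other} agent can obtain by varying her report while \(i\) reports \(u_i^{\{z\}}\). The other agent \(j\) can exclude any given outcome \(w\), by reporting \(u_j^{\{\bar w\},w}\). Therefore \(|O(i,z)|\ge2\).

\emph{Claim.} Let \(|L|=2\), and consider a profile at which agent \(i\) likes exactly \(L\) and the other agent \(j\) likes exactly \(\Omega\setminus L\). If the mechanism selects \(z\in L\), then \(O(i,z)=L\).

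To see this, change the valuation of \(i\) to \(u_i^{\{z\}}\). The outcome must still be \(z\), since otherwise \(i\) would gain by making her previous report. At the new profile \(j\) has value zero, so no report of hers can produce an outcome in \(\Omega\setminus L\). Thus \(O(i,z)\subseteq L\), and equality follows from \(|O(i,z)|\ge2\).

\emph{Counting.} For each of the six two-element sets \(T\subseteq\Omega\), consider the profile \((u_1^T,u_2^{\Omega\setminus T})\). Let \(z\) be the selected outcome. Exactly one agent \(i\) likes \(z\). Let \(L\) be the set of outcomes she likes, and let \(j\) be the other agent. By the claim, \(O(i,z)=L\), and we charge the pair \((i,z)\) to \(T\).

Four of the six sets \(T\) are not of the form \(\{w,\bar w\}\). For these, \(L=\{z,z'\}\) and \(\bar z\in\Omega\setminus L\), so \(j\) can report \(u_j^{\Omega\setminus L,z}\). The resulting outcome lies in \(L\), because \(j\) cannot gain, and it differs from \(z\). It is therefore \(z'\). Applying the claim to this new profile gives \(O(i,z')=L\), and we also charge \((i,z')\) to \(T\).

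We have made \(4\cdot2+2=10\) charges. A charged pair \((i,z)\) determines its set \(T\), which equals \(O(i,z)\) if \(i=1\) and \(\Omega\setminus O(i,z)\) if \(i=2\). So the ten charged pairs are distinct. But there are only eight pairs consisting of an agent and an outcome, a contradiction.
\end{proof}

\section{Discussion}

For Boolean valuations, the ability to reverse two bundles is enough to treat any number of agents fairly. Neither the prime factorization of \(n\) nor any exchange property of three or more bundles plays a role. In particular, a matroid under which some Boolean profile has no complete feasible EF1 allocation, for any number of agents, would refute Gabow's conjecture.

Our hypothesis is stronger than the exact two-agent condition of Shah and Verma~\cite{shahverma}. We need every basis pair to be reversible, while they need only one reversible pair. \Cref{thm:equivalence} shows that the stronger hypothesis is necessary if EF1 is to be reached by exchanges from every starting partition. Whether the weaker one, imposed on all minors, suffices for existence with more agents is open.

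The proof uses two levels in an essential way: an agent whose bundle is not unsafe remains free of EF1 violations however the other bundles are later rearranged. With more levels this fails, and by \Cref{rem:three} the appropriate target becomes EF[1,1]. The question of Cookson et al.~\cite{balanced} thus remains open for arbitrary valuations. We also do not know whether \Cref{thm:bobw} holds without monotonicity. Finally, \Cref{thm:sp} depends on the constraint, so it does not decide whether a strategyproof EF1 mechanism exists on the full unconstrained Boolean domain~\cite{shahverma}.

\begin{thebibliography}{99}\small

\bibitem{aigner2022} E.~Aigner-Horev and E.~Segal-Halevi. Envy-free matchings in bipartite graphs and their applications to fair division. \emph{Information Sciences}, 587:164--187, 2022.

\bibitem{berczi2024} K.~B\'erczi, E.~R. B\'erczi-Kov\'acs, E.~Boros, F.~T. Gedefa, N.~Kamiyama, T.~Kavitha, Y.~Kobayashi, and K.~Makino. Envy-free relaxations for goods, chores, and mixed items. \emph{Theoretical Computer Science}, 1002:114596, 2024.

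\bibitem{blrt} K.~B\'erczi, S.~Liu, V.~Reis, and J.~Tarnawski. Weighted equitability and matroid-constrained discrepancy. arXiv:2608.13983, 2026.

\bibitem{regular} K.~B\'erczi, B.~M\'atrav\"olgyi, and T.~Schwarcz. Reconfiguration of basis pairs in regular matroids. \emph{Journal of Combinatorial Theory, Series B}, 177:105--142, 2026.

\bibitem{split} K.~B\'erczi and T.~Schwarcz. Exchange distance of basis pairs in split matroids. \emph{SIAM Journal on Discrete Mathematics}, 38(1):132--147, 2024.

\bibitem{bhaskar2025} U.~Bhaskar, G.~Kumar, Y.~Pandit, and Rakshitha. Towards envy-freeness relaxations for general nonmonotone valuations. In \emph{AAMAS}, pages 298--306, 2025.

\bibitem{biswas2018} A.~Biswas and S.~Barman. Fair division under cardinality constraints. In \emph{IJCAI}, pages 91--97, 2018.

\bibitem{balanced} B.~Cookson, J.~de Raaij, M.~Dupr\'e la Tour, and N.~Shah. Balanced fair division. arXiv:2612.29275, 2026.

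\bibitem{cooksonshah} B.~Cookson and N.~Shah. Constrained fair allocations via partition matroid reductions. arXiv:2608.31121, 2026.

\bibitem{dror2023} A.~Dror, M.~Feldman, and E.~Segal-Halevi. On fair division under heterogeneous matroid constraints. \emph{Journal of Artificial Intelligence Research}, 76:567--611, 2023.

\bibitem{dupre2026} M.~Dupr\'e la Tour. Balanced fair division for three agents under general valuations and laminar constraints. arXiv:2608.09437, 2026.

\bibitem{gabow} H.~N. Gabow. Decomposing symmetric exchanges in matroid bases. \emph{Mathematical Programming}, 10(1):271--276, 1976.

\bibitem{joswig} M.~Joswig and B.~Schr\"oter. Matroids from hypersimplex splits. \emph{Journal of Combinatorial Theory, Series A}, 151:254--284, 2017.

\bibitem{kuhn1967} H.~W. Kuhn. On games of fair division. In \emph{Essays in Mathematical Economics in Honor of Oskar Morgenstern}, pages 29--37. Princeton University Press, 1967.

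\bibitem{ksv2020} M.~Kyropoulou, W.~Suksompong, and A.~A. Voudouris. Almost envy-freeness in group resource allocation. \emph{Theoretical Computer Science}, 841:110--123, 2020.

\bibitem{larson} M.~Larson. Counterexamples to two conjectures about matroids. arXiv:2607.02208, 2026.

\bibitem{schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{shahverma} N.~Shah and P.~Verma. Fair division under Boolean valuations: Beyond normalization. arXiv:2608.29497, 2026.

\bibitem{white} N.~L. White. A unique exchange property for bases. \emph{Linear Algebra and its Applications}, 31:81--91, 1980.

\end{thebibliography}
\end{document}
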